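\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gL}{\mathfrak{L}}
\newcommand{\gN}{\mathfrak{N}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\wt}{\widetilde}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sturm-Liouville operators with operator potentials:\\
an elementary approach to $ac$-minimality\\ and unitary equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
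\maketitle

\begin{abstract}
\noindent
For $T=T^*\ge0$ in $\cH$, Malamud and Neidhardt compared the absolutely
continuous parts of the self-adjoint realizations of $-d^2/dx^2+T$ in
$L^2(\R_+,\cH)$. They showed that the Dirichlet, Neumann and Krein
realizations are $ac$-minimal, determined when they are strictly
$ac$-minimal, and proved stability of the absolutely continuous part under
compact changes of the resolvent. We give a short proof of their theorem
which needs no boundary triplets, no Weyl functions and no trace class
scattering theory. It treats bounded and unbounded $T$ at once, and it
removes the assumption $\inf\sigma(T)=\inf\sigma_{\ess}(T)$ from the
stability statement for the Neumann realization.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $\cH$ is a separable Hilbert space of infinite dimension and
$T=T^*\ge0$ is a possibly unbounded operator in $\cH$. In
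$\gH:=L^2(\R_+,\cH)$ the expression
\[
\cA:=-\frac{d^2}{dx^2}+T
\]
defines a non-negative symmetric operator on
\[
\cD_0:=\operatorname{span}\{\phi(\cdot)h:\ \phi\in W^{2,2}(\R_+),\
\phi(0)=\phi'(0)=0,\ h\in\dom(T)\}.
\]
Its closure is the minimal operator $A$, and the self-adjoint extensions of
$A$ are the self-adjoint realizations of $\cA$. Three of them are
distinguished. The Krein realization $A^K$ is the smallest non-negative one.
The Dirichlet and Neumann realizations act as $\cA$ on
\[
\dom(A^D):=\{f\in W^{2,2}_T: f(0)=0\},\qquad
\dom(A^N):=\{f\in W^{2,2}_T: f'(0)=0\},
\]
where $W^{2,2}_T:=\{f\in W^{2,2}(\R_+,\cH): Tf\in\gH\}$.

Boundary value problems for $\cA$ go back to M.\,L.~Gorbachuk \cite{Gor71};
the monograph \cite{GG91} surveys the theory. The absolutely continuous
spectrum on the semi-axis was taken up by Malamud and Neidhardt \cite{MN12},
who expressed their results in the following terms.

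\begin{definition}[{\cite{MN11,MN12}}]
A self-adjoint extension $A_0$ of $A$ is called
\begin{enumerate}
\item[(i)] \emph{$ac$-minimal} if every self-adjoint extension $\wt A$ of $A$
has a part unitarily equivalent to $A_0^{ac}$;
\item[(ii)] \emph{strictly $ac$-minimal} if, for every such $\wt A$, the part
$\wt A^{ac}E_{\wt A}(\sigma_{ac}(A_0))$ is unitarily equivalent to $A_0^{ac}$.
\end{enumerate}
\end{definition}

Our purpose is to give a direct proof of their main result
\cite[Theorem 1.2]{MN12}, in a slightly stronger form.

\begin{theorem}\label{main}
Put $t_0:=\inf\sigma(T)$ and $t_1:=\inf\sigma_{\ess}(T)\in[t_0,\infty]$, and
let $\wt A$ be any self-adjoint extension of $A$.
\begin{enumerate}
\item[\rm(i)] $A^D$ and $A^N$ are absolutely continuous, unitarily equivalent,
and have spectrum $[t_0,\infty)$.
\item[\rm(ii)] Each of $A^D$, $A^N$, $A^K$ is $ac$-minimal.
\item[\rm(iii)] Each of them is strictly $ac$-minimal if $t_0=t_1$, and none
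of them is if $t_0<t_1$.
\item[\rm(iv)] $\wt A^{ac}$ is unitarily equivalent to $A^D$ whenever
\begin{equation}\label{comp}
(\wt A-i)^{-1}-(A_0-i)^{-1}\in\gS_\infty(\gH)
\end{equation}
holds with $A_0=A^D$ or $A_0=A^K$.
\item[\rm(v)] The same is true if \eqref{comp} holds with $A_0=A^N$.
\end{enumerate}
\end{theorem}

In \cite{MN12} statement (v) carries the additional hypothesis $t_0=t_1$.

The original proof first treats bounded $T$, then constructs a boundary
triplet for an infinite direct sum of such problems, and obtains spectral
multiplicities from the boundary values of its Weyl function. It relies on
the main theorem of \cite{MN11} for (iv), and on the inverse spectral theorem
of Brasche \cite{Bra04} for the negative half of (iii). The boundary triplet
construction was later extended to general tensor products in \cite{BBMNP}.
We are not aware of a proof of the theorem by other methods.

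None of these results is used below. We compare the multiplicity function
$N_{\wt A}$ of $\wt A^{ac}$ with the counting function
\[
n(\lambda):=\dim\ran E_T((-\infty,\lambda)),\qquad\lambda\in\R,
\]
which is the multiplicity function of $A^D$. There are three steps.
\begin{enumerate}
\item[(a)] $N_{\wt A}\ge n$ for every $\wt A$. A Dirichlet wave packet is
moved into $\cD_0$ by a correction that decays rapidly in time, and on
$\cD_0$ all realizations agree.
\item[(b)] $N_{\wt A}\le n$ under \eqref{comp}. There is nothing to prove
above $t_1$, where $n=\infty$. Below $\tau<t_1$, a set of $n(\tau)$ explicit
exponentials generates the whole continuous subspace of $\wt A$.
\item[(c)] If $t_0<t_1$, the contraction principle yields a realization with
$N_{\wt A}>n$ on an interval starting at $t_0$.
\end{enumerate}
Apart from the spectral theorem with multiplicities, we only need Weyl's
theorem on the essential spectrum and the existence of the Friedrichs and
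Krein extensions.

Several of the ideas have a history. Step (a) is Cook's method \cite{Cook}.
That it can be made insensitive to a local singularity or to the boundary
condition is known from Kupsch and Sandhas \cite{KS} and Ikebe \cite{Ike}.
Step (b) is modelled on the classical fact that a deficiency subspace of a
simple symmetric operator is generating for its self-adjoint extensions.
Lemma \ref{gap}, used in step (c), is a weak local form of the theorem in
\cite{Bra04}; see also \cite{BN95,ABN98}. Looking for a subspace on which the
adjoint acts as a given self-adjoint operator is an idea from that line of
work, and finding a graph subspace by contraction is a standard device for
Riccati equations. Separation of variables for (i), and the use of a spectral
splitting of $T$ for (iii), already appear in
\cite[Appendix A.2 and Corollary 4.8]{MN12}.

Section 2 collects the standard tools and diagonalizes $A^D$ and $A^N$.
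Steps (a), (b) and (c) occupy Sections 3, 4 and 5, and Section 6 deduces
Theorem \ref{main}.

\medskip
\noindent{\bf Notations}\quad
All Hilbert spaces are separable, and $\gS_\infty$ denotes the compact
operators. For $B=B^*$ we write $E_B(\cdot)$ for the spectral measure and
$B^{ac}$ for the absolutely continuous part. A part of $B$ is its restriction
to a reducing subspace. ``Almost everywhere'' refers to Lebesgue measure.

\section{Preliminaries}

\subsection{Spectral multiplicity and reducing subspaces}

For $B=B^*$, the operator $B^{ac}$ is unitarily equivalent to multiplication
by $\lambda$ in a direct integral
$\int_\R^\oplus\mathfrak h(\lambda)\,d\lambda$. We set
$N_B(\lambda):=\dim\mathfrak h(\lambda)$ and use the following facts, see
\cite[Chapter 7]{BS}.
\begin{enumerate}
\item[(M1)] $B^{ac}$ and $C^{ac}$ are unitarily equivalent if and only if
$N_B=N_C$ a.e.
\item[(M2)] $N_{B\oplus C}=N_B+N_C$ a.e. The part of $B$ in
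$\ran E_B(\delta)$ has multiplicity function $\chi_\delta N_B$.
\item[(M3)] If $m$ vectors are generating for $B$, that is, lie in no proper
reducing subspace, then $N_B\le m$ a.e.
\end{enumerate}
By Weyl's theorem \cite[Theorem XIII.14]{RS4}, self-adjoint operators with
compact resolvent difference, in particular bounded ones with compact
difference, have the same essential spectrum. The rest of the spectrum is at
most countable. Compactness of the resolvent difference does not depend on
the common regular point at which it is taken. We also use a simple
observation.
\begin{enumerate}
\item[(R)] If $B=B^*$ extends an operator $B_0$ which is self-adjoint in a
closed subspace, then this subspace reduces $B$, with part $B_0$.
\end{enumerate}
Indeed, $(B\pm i)^{-1}$ and $(B_0\pm i)^{-1}$ coincide on that subspace.

\subsection{The Krein extension}

A closed densely defined symmetric operator $S\ge0$ has a non-negative
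self-adjoint extension $S^K$ which is the smallest one in the sense of forms
\cite{Kr47,AS80}. The next lemma is classical; we include its short proof.

\begin{lemma}\label{krein}
\begin{enumerate}
\item[\rm(i)] $\ker(S^K)=\ker(S^*)$.
\item[\rm(ii)] If $S\ge\tau>0$, then $\dom(S^K)=\dom(S)+\ker(S^*)$ and
$\sigma(S^K)\cap(0,\tau)=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The restriction of $S^*$ to $\dom(S)+\ker(S^*)$ is symmetric and
non-negative. If $B$ is its Friedrichs extension, then $0\le S^K\le B$. Hence
$\ker(S^*)\subseteq\ker(B)\subseteq\ker(S^K)\subseteq\ker(S^*)$.

(ii) Let $u\in\dom(S^K)$. By (i), $S^Ku\perp\ker(S^*)$. As $\ran(S)$ is
closed, $S^Ku=Sg$ with $g\in\dom(S)$, and then $u-g\in\ker(S^*)$. Together
with (i) this gives the domain. Moreover,
\[
\|S^Ku\|^2-\tau(S^Ku,u)=\|Sg\|^2-\tau(Sg,g)
=\|(S-\tau)g\|^2+\tau((S-\tau)g,g)\ge0 .
\]
Thus $\lambda(\lambda-\tau)\ge0$ on $\sigma(S^K)$.
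\end{proof}

\subsection{The Dirichlet and Neumann realizations}

The following lemma and its proof are valid for $\dim\cH<\infty$ as well.

\begin{lemma}\label{DN}
$A^D$ and $A^N$ are self-adjoint extensions of $A$. The sine and the cosine
transform, respectively, carry them into multiplication by $k^2+T$ in
$L^2(\R_+,dk;\cH)$. Both are absolutely continuous, have spectrum
$[t_0,\infty)$, and satisfy $N_{A^D}=N_{A^N}=n$ a.e.
\end{lemma}

\begin{proof}
The odd extension of $f\in\gH$ belongs to $W^{2,2}(\R,\cH)$ exactly when
$f\in W^{2,2}(\R_+,\cH)$ and $f(0)=0$. For the even extension the condition at
zero is $f'(0)=0$. So the two transforms turn $A^D$ and $A^N$ into
multiplication by $k^2+T$ on the set of all $g$ such that $g$, $k^2g$ and $Tg$
are square integrable. Represent $T$ as multiplication by a function
$\vartheta\ge0$ in a space $L^2(X,\nu)$. Since $k^2$ and $\vartheta$ are both
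non-negative, that set is the maximal domain of $k^2+\vartheta$. Hence $A^D$
and $A^N$ are self-adjoint. Their domains contain $\cD_0$, so they extend $A$.

The substitution $\lambda=k^2+\vartheta(\xi)$, with the weight $(2k)^{-1/2}$,
transforms $k^2+\vartheta$ unitarily into multiplication by $\lambda$ in
\[
L^2\bigl(\{(\lambda,\xi):\vartheta(\xi)<\lambda\},\,d\lambda\,d\nu\bigr)
=\int_\R^\oplus\ran E_T((-\infty,\lambda))\,d\lambda .
\]
Finally, $n(\lambda)>0$ if and only if $\lambda>t_0$.
\end{proof}

\subsection{Splitting at a level below $t_1$}\label{split}

Let $0<\tau<t_1$, and put
\[
\cH_1:=\ran E_T([0,\tau)),\qquad\cH_2:=\cH\ominus\cH_1,\qquad
\gH_j:=L^2(\R_+,\cH_j).
\]
Then $\dim\cH_1=n(\tau)<\infty$ and $\dim\cH_2=\infty$. The orthogonal
projections $P_j$ onto $\gH_j$ preserve $\cD_0$, $\dom(A^D)$ and $\dom(A^N)$,
and commute with $\cA$ there. Therefore
\[
A=A_1\oplus A_2,\qquad A^D=A^D_1\oplus A^D_2,\qquad A^N=A^N_1\oplus A^N_2,
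\]
where the index $j$ marks the operators belonging to the potential
$T\upharpoonright\cH_j$. Lemma \ref{DN} gives $A_2^D\ge\tau$ and
$A_2^N\ge\tau$, whence also $A_2\ge\tau$.

\begin{lemma}\label{closed}
For $A_0\in\{A^D,A^N,A^K\}$ the subspace $\gH_2$ reduces $A_0$, and the part
of $A_0$ in $\gH_2$ has no spectrum in $(0,\tau)$.
\end{lemma}

\begin{proof}
Only $A^K$ remains to be considered. By Lemma \ref{krein},
\[
\dom(A_2^K)=\dom(A_2)+\ker(A_2^*)\subseteq\dom(A)+\ker(A^*)\subseteq\dom(A^K).
\]
Both $A_2^K$ and $A^K$ are restrictions of $A^*$, so $A_2^K\subseteq A^K$. Now
apply (R) and Lemma \ref{krein}(ii).
\end{proof}

\section{Arbitrary realizations}

\begin{proposition}\label{lower}
Every self-adjoint extension $\wt A$ of $A$ has a part unitarily equivalent to
$A^D$. In particular, $N_{\wt A}\ge n$ a.e.
\end{proposition}

\begin{proof}
Take $u\in C_0^\infty(0,\infty)$ and $h\in\dom(T)$, and set
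\[
\phi_t(x):=\int_0^\infty e^{-itk^2}u(k)\sin(kx)\,dk,\qquad h_t:=e^{-itT}h .
\]
The vectors $f=\phi_0h$ span a dense subspace of $\gH$, and
$e^{-itA^D}f=\phi_th_t$ by Lemma \ref{DN}. We have $\phi_t\in W^{2,2}(\R_+)$,
$\phi_t(0)=0$, and
\[
c(t):=\phi_t'(0)=\frac12\int_0^\infty e^{-its}u(\sqrt s)\,ds
\]
is a Schwartz function of $t$. Fix $\eta\in C_0^\infty([0,\infty))$ with
$\eta(0)=0$ and $\eta'(0)=1$. Then
\[
v(t):=(\phi_t-c(t)\eta)\,h_t\in\cD_0\subseteq\dom(\wt A),
\]
and $v$ is continuously differentiable in $\gH$. From
$i\dot\phi_t=-\phi_t''$ and $i\dot h_t=Th_t$ we get
\[
i\dot v(t)-\wt Av(t)=-\bigl(i\dot c(t)\eta+c(t)\eta''\bigr)h_t .
\]
The norm of the right-hand side is integrable in $t$, and it equals the norm
of $\frac{d}{dt}e^{it\wt A}v(t)$. So $e^{it\wt A}v(t)$ converges as
$t\to\infty$. Since $\|v(t)-e^{-itA^D}f\|=|c(t)|\,\|\eta\|\,\|h\|\to0$, the
limit
\[
\Omega f:=\lim_{t\to\infty}e^{it\wt A}e^{-itA^D}f
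\]
exists on a dense set, hence on all of $\gH$. The operator $\Omega$ is an
isometry, and $e^{-is\wt A}\Omega=\Omega e^{-isA^D}$ for all $s\in\R$. Thus
$\ran(\Omega)$ reduces $\wt A$ to an operator unitarily equivalent to $A^D$.
The inequality follows from (M2) and Lemma \ref{DN}.
\end{proof}

\section{Realizations with compact resolvent difference}

\begin{proposition}\label{upper}
If a self-adjoint extension $\wt A$ of $A$ satisfies \eqref{comp} for some
$A_0\in\{A^D,A^N,A^K\}$, then $N_{\wt A}\le n$ a.e.
\end{proposition}

\begin{proof}
By Weyl's theorem $\sigma(\wt A)\cap(-\infty,0)$ is at most countable. Hence
$N_{\wt A}=0$ a.e.\ on $(-\infty,0)$, and $\wt A$ has a regular point $a<0$.
On $(t_1,\infty)$ we have $n=\infty$. So it is enough to show that, for every
$\tau\in(0,t_1)$,
\begin{equation}\label{goal}
N_{\wt A}\le n(\tau)\quad\text{a.e. on }(0,\tau).
\end{equation}
Indeed, one then lets $\tau$ run through the rationals and recalls that $n$ is
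locally constant on $(0,t_1)$ outside a countable set.

Fix $\tau$ and use the splitting of Section \ref{split}. Let $m:=n(\tau)$, and
let $e_1,\dots,e_m$ be an orthonormal basis of $\cH_1$ with
$Te_j=\lambda_je_j$. The operator $A_1$ is an orthogonal sum of $m$ scalar
minimal operators. Thus $\ker(A_1^*-a)$ is spanned by
\[
y_j(x):=e^{-\kappa_jx}e_j,\qquad\kappa_j:=\sqrt{\lambda_j-a},\qquad
j=1,\dots,m,
\]
and its orthogonal complement in $\gH_1$ is the closed subspace $\ran(A_1-a)$.
Put $R:=(\wt A-a)^{-1}$, $R_D:=(A^D-a)^{-1}$ and
\[
\gL:=\{f\in\gH:\ (R^pf,y_j)=0\ \text{ for all }p\ge0,\ 1\le j\le m\}.
\]
This subspace reduces $\wt A$, and $y_1,\dots,y_m$ are generating for the part
of $\wt A$ in $\gL^\perp$. By (M2) and (M3), \eqref{goal} follows once we know
that the part of $\wt A$ in $\gL$ has no continuous spectral component in
$(0,\tau)$.

If $f\in\gL$, then $P_1f\in\ran(A_1-a)$. Both $\wt A$ and $A^D$ extend $A_1$,
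so
\begin{equation}\label{agree}
RP_1f=R_DP_1f\in\gH_1,\qquad f\in\gL .
\end{equation}
Let $C:=P_2R\upharpoonright\gH_2$, a bounded self-adjoint operator in $\gH_2$.
By \eqref{agree}, $P_2Rf=CP_2f$ for $f\in\gL$. This relation passes to
polynomials and then to spectral projections: for all Borel sets $\delta$,
\begin{equation}\label{inter}
P_2E_R(\delta)f=E_C(\delta)P_2f,\qquad f\in\gL .
\end{equation}

Let $J$ be the image of $(0,\tau)$ under $\lambda\mapsto(\lambda-a)^{-1}$. By
Lemma \ref{closed}, $(A_0-a)^{-1}\upharpoonright\gH_2$ has no spectrum in $J$.
By \eqref{comp}, $C$ differs from this operator by a compact one. Hence
$J\cap\sigma(C)$ is at most countable, and it remains to prove that
\[
\gL_0:=E_R\bigl(J\setminus\sigma(C)\bigr)\gL
\]
is trivial. From \eqref{inter} we get $P_2\gL_0=\{0\}$, that is,
$\gL_0\subseteq\gH_1$. By \eqref{agree}, $R$ and $R_D$ then coincide on the
$R$-invariant subspace $\gL_0\subseteq\gL$. So every $f\in\gL_0$ satisfies
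$(R_D^pf,y_j)=0$ for all $p$ and $j$. In terms of the sine transform $g_j$ of
$(f(\cdot),e_j)$ this reads
\[
\int_0^\infty\frac{1}{(k^2+\kappa_j^2)^p}\,
\frac{k\,g_j(k)}{k^2+\kappa_j^2}\,dk=0,\qquad p=0,1,2,\dots
\]
The second factor is integrable, and the polynomials in
$(k^2+\kappa_j^2)^{-1}$ are dense in $C[0,\infty]$. Therefore $g_j=0$ for all
$j$, and $f=0$.
\end{proof}

\section{Realizations with additional $ac$-spectrum}

\subsection{Extensions with a prescribed part}

\begin{lemma}\label{gap}
Let $S\ge d>0$ be a closed densely defined symmetric operator, and let $Y=Y^*$
be an operator in $\gN:=\ker(S^*)$ with $\|Y\|\le d/4$. Then some self-adjoint
extension of $S$ has a part unitarily equivalent to $Y$.
\end{lemma}

\begin{proof}
We first construct an isometry $W$ on $\gN$ with $S^*W=WY$. Let $G$ be the
inverse of the Friedrichs extension of $S$, so that $\|G\|\le1/d$ and
$S^*G=I$. Let $\Pi$ be the orthogonal projection onto $\gN^\perp$. For an
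operator $Z:\gN\to\gN^\perp$ with $\|Z\|\le1/2$ the map
\[
W(Z):=(I-Z^*Z)^{1/2}+Z:\ \gN\to\gN\oplus\gN^\perp
\]
is an isometry. Write $\sqrt{1-s}=1-\sum_{p\ge1}c_ps^p$. Then $c_p>0$ and
$\sum_p pc_p4^{1-p}=1/\sqrt3<1$. For $Z$, $Z'$ of norm at most $1/2$ the
series therefore gives
\[
\|(I-Z^*Z)^{1/2}-(I-Z'^*Z')^{1/2}\|\le\|Z^*Z-Z'^*Z'\|\le\|Z-Z'\| .
\]
Hence $\|W(Z)-W(Z')\|\le2\|Z-Z'\|$. As $\|G\|\,\|Y\|\le1/4$, the map
\[
Z\longmapsto\Pi\,G\,W(Z)\,Y
\]
sends the ball $\|Z\|\le1/2$ into itself and has Lipschitz constant at most
$1/2$. Let $Z$ be its fixed point and $W:=W(Z)$. Then $\Pi W=Z=\Pi GWY$, so
$W-GWY$ takes its values in $\ker(S^*)$. This shows that
$\ran(W)\subseteq\dom(S^*)$ and $S^*W=WY$.

The operator $B:=WYW^*$ is self-adjoint, $\|B\|\le d/4$, and $BW=WY$. Thus
$S-B\ge0$ and $\ran(W)\subseteq\ker((S-B)^*)$. By Lemma \ref{krein}(i) the
self-adjoint extension
\[
\wt S:=(S-B)^K+B
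\]
of $S$ satisfies $\wt SW=BW=WY$. By (R), $\ran(W)$ reduces $\wt S$ to an
operator unitarily equivalent to $Y$.
\end{proof}

\subsection{The case $t_0<t_1$}

\begin{proposition}\label{extra}
If $t_0<t_1$, then $A$ has a self-adjoint extension $\wt A$ such that
$N_{\wt A}>n$ a.e.\ on some interval $(t_0,t_0+\varepsilon)$, $\varepsilon>0$.
\end{proposition}

\begin{proof}
Choose $\tau\in(t_0,t_1)$ and split $A$ as in Section \ref{split}. Then
$S:=A_2-t_0\ge d:=\tau-t_0$. For $h\in\cH_2\cap\dom(T)$ the function
$e^{-x\sqrt{T-t_0}}h$ belongs to $W^{2,2}_T$ and solves $\cA f=t_0f$.
Integration by parts shows that it lies in $\ker(S^*)$, so
$\dim\ker(S^*)=\infty$. We may therefore apply Lemma \ref{gap} with $Y$
unitarily equivalent to multiplication by the variable in $L^2(0,d/4)$. With
the resulting extension $\wt S$, set
\[
\wt A:=A_1^D\oplus(\wt S+t_0).
\]
On $(t_0,t_0+d/4)\subset(t_0,\tau)$ we have $N_{A_1^D}=n<\infty$ a.e.\ by
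Lemma \ref{DN}. Hence $N_{\wt A}\ge n+1>n$ a.e.\ there, by (M2).
\end{proof}

\section{Unitary equivalence and $ac$-minimality}

\begin{proof}[Proof of Theorem \ref{main}]
(i) is contained in Lemma \ref{DN}.

(iv), (v) Under \eqref{comp}, Propositions \ref{lower} and \ref{upper} give
$N_{\wt A}=n=N_{A^D}$ a.e. By (M1), $\wt A^{ac}$ is unitarily equivalent to
$A^D$.

(ii) Taking $\wt A=A_0=A^K$ in (iv), and using (i), we see that the absolutely
continuous parts of $A^D$, $A^N$ and $A^K$ are all unitarily equivalent to
$A^D$. Proposition \ref{lower} now shows that all three are $ac$-minimal.

(iii) By the preceding step, (M1) and (M2), strict $ac$-minimality of any one
of the three means that $N_{\wt A}=n$ a.e.\ on $[t_0,\infty)$ for every
$\wt A$. If $t_0=t_1$, then $n=\infty$ on $(t_0,\infty)$, and the equality
follows from Proposition \ref{lower}. If $t_0<t_1$, it fails for the extension
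of Proposition \ref{extra}.
\end{proof}

\begin{remark}
In \cite{MN12} the Neumann realization is treated separately, because its Weyl
function lacks the bounded boundary values required by the theorem of
\cite{MN11}. In Proposition \ref{upper} the reference realization enters only
through $A_0\ge0$ and Lemma \ref{closed}, which hold equally for $A^D$, $A^N$
and $A^K$. This is why (v) needs no condition on $t_0$ and $t_1$.
\end{remark}

\end{document}
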